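\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mane}{Ma\~n\'e's Theorem}

\newcommand{\RS}{\overline{\mathbb C}}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\title{From Julia to John by length and area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mihalache's theorem that semi-hyperbolicity of a rational map implies, but is not implied by, the John property of all its Fatou components. Starting from Ma\~n\'e's theorem, the proof needs one length--area estimate and one induction.

The induction uses no rate of backward contraction. It also shows that a connected Julia set is locally connected as soon as the pullbacks of small balls shrink uniformly, however slowly.
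\end{abstract}

\maketitle

\section{Introduction}

Weak expansion of a rational map on its Julia set is reflected in the shape of its Fatou components. The model result is due to Carleson, Jones and Yoccoz \cite{CJY}: a polynomial is semi-hyperbolic exactly when its basin of infinity is a John domain. For semi-hyperbolic rational maps, the John property of the Fatou components was obtained by Yin \cite{Yin} when the Julia set is connected, and by Mihalache \cite{Mih} in general; see \cite[\S1.2]{RL} for this history. The purpose of this note is to simplify the proof of Mihalache's theorem.

Throughout, $f$ is a rational map of degree at least $2$, with Julia set $J$ and Fatou set $F$. Distances $d(\cdot,\cdot)$, balls, lengths, areas and derivatives refer to the round metric on $\RS$, of diameter $\pi$ and area $4\pi$. We write
$$\de(z)=d(z,J).$$
If $z$ lies in a Fatou component $U$, then $\de(z)=d(z,\partial U)$.

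A point is \emph{recurrent} if it belongs to its own $\omega$-limit set. The map $f$ is \emph{semi-hyperbolic} if $J$ contains neither a parabolic periodic point nor a recurrent critical point.

A domain $U$ is \emph{$\ve$-John} if it has a point $z_0$ to which each $z\in U$ can be joined by an arc $\ga\subseteq U$ satisfying
$$d(w,\partial U)\geq\ve\, d(z,w)\qquad\text{for all }w\in\ga.$$
It is a \emph{John domain} if this holds for some $\ve>0$. Since a path contains an arc with the same endpoints, paths may be used in place of arcs.

Given $r>0$, a \emph{pullback of order $n\geq0$} is a component of $f^{-n}(B(x,2r))$ for some $x\in J$. Every pullback meets $J$, as it contains a preimage of $x$. Let $s_n$ be the supremum of the diameters of the pullbacks of order $n$. We say that $f$ has \emph{shrinking pullbacks} if $s_n\to0$ for some choice of $r$.

\begin{thm}[Mihalache]\label{thmMain}
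If $f$ is semi-hyperbolic, then every Fatou component of $f$ is a John domain. The converse implication is false.
\end{thm}

\begin{thm}\label{thmLC}
If $f$ has shrinking pullbacks and $J$ is connected, then $J$ is locally connected.
\end{thm}

Theorem \ref{thmLC} is a by-product of the method. It is proved in \cite{Mih} under the stronger hypothesis $\sum s_n<\infty$. In Proposition \ref{propUnif} we also recover the result of \cite{Mih} that one John constant serves for all components when $J$ is connected.

The proof in \cite{Mih} (we refer to the arXiv version) starts from a degree bound on pullbacks and from the known exponential decay of $s_n$. It builds equipotentials and rays in an attracting basin and controls their quasi-hyperbolic length by Koebe's theorem. It then checks a quasi-hyperbolic criterion for the John property, using moduli of annuli and the Schwarz lemma, and finally passes to the preperiodic components.

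We keep the idea of building the arcs from lifts of paths in a compact subset of $F$. This idea also appears in \cite{GS}, and earlier in Przytycki's coding trees \cite{Prz}. The rest is replaced by two steps.
\begin{itemize}
\item The John inequality holds at the end of a path if some iterate maps the path to a bounded number of short pieces and its endpoint to a definite distance from $J$ (Lemma \ref{lemLA}).
\item Lifting a path halves its number of short pieces, while leading it back to a fixed compact set adds at most $M$ of them. So the number never exceeds $2M$ (Lemma \ref{lemPaths}).
\end{itemize}
No series is summed, the paths may run through critical points, and periodic components play no special role.

The first step is a variant of known distortion estimates for maps of bounded degree (see \cite[\S2]{CJY} and \cite[\S2]{Nt}). We prove it directly by the classical length--area method \cite[Chapter 2]{Hay}. Our contribution is the second step and the way the two are combined. The counterexample to the converse is not ours: up to a sign, it is the one given by Rivera-Letelier in \cite[\S1.2]{RL}.

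\section{John regularity}

Apart from textbook facts, the proof of Theorem \ref{thmMain} uses only the following result \cite[Theorem II]{Ma}; see also \cite{ST}.

\begin{mane}
Suppose that $x\in J$ is not a parabolic periodic point and is not in the $\omega$-limit set of a recurrent critical point. For every $\eta>0$ there are a neighborhood $B$ of $x$ and $\mu\geq1$ such that, for all $n\geq0$, each component of $f^{-n}(B)$ has diameter at most $\eta$ and $f^n$ is at most $\mu$-to-one on it. Moreover, the largest diameter of these components tends to $0$ as $n\to\infty$.
\end{mane}

Let $f$ be semi-hyperbolic. A recurrent critical point in $F$ is periodic, so the theorem applies at every point of $J$. Take $\eta<1$ smaller than the distance between any two distinct critical values. Cover $J$ by finitely many of the neighborhoods $B$, and choose $r$ so that every ball $B(x,2r)$, $x\in J$, lies in one of them. Then each pullback contains at most one critical value of $f$. The preimage of a topological disk with at most one critical value is a disjoint union of disks, so by induction all pullbacks are simply connected.

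Replacing $f$ by a high iterate changes neither $J$ nor $F$. We may therefore assume, for some $\mu\geq 1$:
\begin{enumerate}
\item[(H1)] $s_n\to0$ and $s_1<r/2$;
\item[(H2)] every pullback $W$ of order $n\geq0$ is simply connected, $\diam W<1$, and $f^n$ is at most $\mu$-to-one on $W$.
\end{enumerate}

Call a path $\ga:[0,T]\to\RS$ \emph{$N$-short} if it is a concatenation of at most $N$ pieces, each contained in some ball $B(x,r)$ with $x\in J$. The trivial path, with $T=0$, counts as having no pieces. For $c>0$, call $\ga$ \emph{$(N,c)$-good} if for every $t\in(0,T]$ there is $n\geq0$ such that
$$f^n\circ\ga|_{[0,t]}\ \text{ is $N$-short}\qquad\text{and}\qquad \de\bigl(f^n(\ga(t))\bigr)\geq c.$$
Good paths satisfy the John inequality.

\begin{lem}\label{lemLA}
Assume \textup{(H2)}. If $\ga$ is an $(N,c)$-good path starting at $z$, then
$$d(z,w)\leq C\,\de(w)\quad\text{for all }w\in\ga,\qquad\text{where } C=2\exp(8\pi^2N\mu/c^2).$$
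\end{lem}

\begin{proof}
We may assume that $\ga$ ends at $w$ and that $d(z,w)>2\de(w)$. Choose $h=f^n$ such that $h\circ\ga$ is $N$-short and $\de(h(w))\geq c$. In particular $c<r$ and $\de(w)>0$. Split $\ga$ into at most $N$ pieces $\ga_i$ with $h(\ga_i)\subseteq B(x_i,r)$, $x_i\in J$. Let $W_i$ be the component of $h^{-1}(B(x_i,2r))$ containing $\ga_i$, and let $W=\bigcup W_i$.

For $\de(w)<t<d(z,w)/2$, let $D_t$ be the closed ball of center $w$ and radius $t$, and $S_t$ its boundary circle. We claim that
\begin{equation}\label{equLen}
\int_{S_t\cap W}|h'|\,ds\geq c.
\end{equation}
The circle $S_t$ separates $z$ from $w$, so it meets some $\ga_i$. If $S_t\not\subseteq W_i$, then an arc of $S_t\cap W_i$ runs from $\ga_i$ to $\partial W_i$. Its image runs from $B(x_i,r)$ to $\partial B(x_i,2r)$ and has length at least $r>c$.

If $S_t\subseteq W_i$, then the simply connected domain $W_i$ contains one of the two disks bounded by $S_t$. This disk is $D_t$, because $t<\pi/2$ and $\diam W_i<1$. As $D_t$ contains both $w$ and a point of $J$, the compact set $h(D_t)\subseteq B(x_i,2r)$ has diameter between $c$ and $1$. This diameter is attained at boundary points of $h(D_t)$, and these lie on $h(S_t)$ since $h$ is open. So $\diam h(S_t)\geq c$, which proves \eqref{equLen}.

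The length of $S_t$ is at most $2\pi t$, so \eqref{equLen} and the Cauchy--Schwarz inequality give
$$\frac{c^2}{2\pi t}\leq\int_{S_t\cap W}|h'|^2\,ds.$$
Integrate in $t$. Since $h$ is at most $N\mu$-to-one on $W$,
\[
\frac{c^2}{2\pi}\log\frac{d(z,w)}{2\de(w)}\leq\int_W|h'|^2\,dA\leq4\pi N\mu.\qedhere
\]
\end{proof}

It remains to construct good paths, and for this only (H1) is needed. A path can be lifted by $f^n$, perhaps in several ways, from any preimage of its initial point. Our paths will consist of finitely many lifts of geodesic segments, so they meet the critical values finitely often, and the lifting follows from the local form $u\mapsto u^k$. We record three facts.

\begin{enumerate}
\item[(a)] \emph{A lift by $f$ of a $2N$-short path is $N$-short.} Indeed, two consecutive pieces lift into two intersecting pullbacks of order $1$. Their union meets $J$ and has diameter at most $2s_1<r$.

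\item[(b)] \emph{A lift by $f^n$ of an $(N,c)$-good path is $(N,c)$-good. If $\alpha$ is $(N,c)$-good, $\de\geq c$ on $\beta$, and $\alpha\cdot\beta$ is $N$-short, then $\alpha\cdot\beta$ is $(N,c)$-good.} Both statements follow from the definition; for the second, take $n=0$ along $\beta$.

\item[(c)] \emph{For every compact $Q\subseteq F$ there are an integer $M$ and $c>0$ such that any two points of $Q$ in the same Fatou component are joined in $\{\de\geq c\}$ by a path of length less than $Mr/2$.} To see this, cover $Q$ by finitely many closed balls in $F$, and fix a polygonal path in $F$ between any two centers that lie in the same component.
\end{enumerate}
Note also that a path of length less than $Mr/2$ on which $\de\leq r/2$ is $M$-short: cut it into $M$ equal pieces.

Put
$$K=\{z:\de(z)\geq r/2\}.$$
If $f^n(z)\notin K$, then $z$ lies in a pullback of order $n$, so $\de(z)\leq s_n$. By (H1), it follows that $f(K)\subseteq K$ and that every orbit in $F$ enters $K$.

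\begin{lem}\label{lemPaths}
Assume \textup{(H1)}. There are $N$ and $c>0$ such that, if a Fatou component $U$ meets $K$, then each $z\in U$ is joined to $K$ by an $N$-short, $(N,c)$-good path in $U$.
\end{lem}

\begin{proof}
Let $M$ and $c$ be given by (c) for $Q=f^{-1}(K)\supseteq K$, and put $N=2M$. We use induction on the least $k\geq0$ with $f^k(z)\in K$. If $k=0$, take the trivial path.

Let $k\geq1$. The component $f(U)$ meets $K$, so the induction hypothesis gives a path from $f(z)$ to $K$. Lift it by $f$ to a path $\alpha$ from $z$ to a point $y\in U\cap Q$. By (a) and (b), $\alpha$ is $M$-short and $(N,c)$-good.

Use (c) to join $y$ to a point of $U\cap K$, and let $\beta$ be this path stopped at its first point in $K$. Either $\beta$ is trivial or $\de\leq r/2$ on $\beta$, so $\beta$ is $M$-short. Thus $\alpha\cdot\beta$ is $2M$-short, and it is $(N,c)$-good by (b).
\end{proof}

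\begin{proof}[Proof of Theorem \ref{thmMain}]
Let $U$ be a Fatou component. Fix $z_0\in U$ and $p$ with $f^p(z_0)\in K$. Given $z\in U$, apply Lemma \ref{lemPaths} to $f^p(z)\in f^p(U)$ and lift by $f^p$. We obtain an $(N,c)$-good path from $z$ to a point $y\in U\cap f^{-p}(K)$. Along it, $\de(w)\geq d(z,w)/C$ by Lemma \ref{lemLA}.

By (c) for $Q=f^{-p}(K)$, we can continue from $y$ to $z_0$ in $\{\de\geq c'\}$, where $c'>0$ does not depend on $z$. Along this part, $\de(w)\geq(c'/\pi)\,d(z,w)$. Hence $U$ is $\ve$-John with $\ve=\min(1/C,\,c'/\pi)$.

To disprove the converse, consider
$$R(z)=z-\frac1z.$$
In the coordinate $u=1/z$ this map reads $u+u^3+\cdots$. So $\infty$ is a parabolic fixed point and $R$ is not semi-hyperbolic. The upper and lower half-planes are invariant, so they lie in the Fatou set by Montel's theorem. The Fatou set is disconnected, because the two attracting directions at $\infty$ belong to different Fatou components \cite[\S10]{Mil}. It therefore contains no point of $\mathbb R\cup\{\infty\}$, and its components are the two half-planes. These are hemispheres, and the geodesics to their centers show that they are $1$-John.
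\end{proof}

This completes the proof of the main theorem. For connected Julia sets, the same construction can be made uniform in the component.

\begin{lem}\label{lemConn}
Assume \textup{(H1)} and let $J$ be connected. There are $N'$, $c'>0$ and a compact set $Q\subseteq F$ with the following property. For all but finitely many Fatou components $U$, there are $m\geq0$ and $z_U\in U\cap f^{-m}(Q)$ such that each $z\in U$ is joined to $z_U$, within $U$, by a lift by $f^m$ of an $N'$-short, $(N',c')$-good path.
\end{lem}

\begin{proof}
Choose $p$ such that $f^{-p}(K)$ contains all critical points in $F$. Call the finitely many components that meet this compact set \emph{exceptional}. Let $N,c$ be as in Lemma \ref{lemPaths}. Let $M'$ and $c'\leq c$ be given by (c) for $Q=f^{-p-1}(K)$, and put $N'=N+M'$.

If $U$ is not exceptional, let $m\geq0$ be least such that $f^{m+1}(U)$ is exceptional. Then $V=f^m(U)$ misses $K$ and contains a point $v\in Q$. Since $J$ is connected, $V$ is simply connected. The proper map $f^m:U\to V$ has no critical points, so it is a homeomorphism. Let $z_U\in U$ be the preimage of $v$.

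Lemma \ref{lemPaths}, followed by a lift by $f^{p+1}$, joins any point of $V$ to $V\cap Q$ by an $N$-short, $(N,c)$-good path. Continue to $v$ using (c). The added part is $M'$-short, because $\de<r/2$ on $V$. The whole path is thus $N'$-short, and $(N',c')$-good by (b). Its lift to $U$ ends at $z_U$.
\end{proof}

\begin{prop}\label{propUnif}
If $f$ is semi-hyperbolic and $J$ is connected, then all Fatou components are $\ve$-John with the same $\ve>0$.
\end{prop}

\begin{proof}
The lifts in Lemma \ref{lemConn} are $(N',c')$-good by (b), so Lemma \ref{lemLA} gives one constant for all of them. Theorem \ref{thmMain} covers the finitely many remaining components.
\end{proof}

\section{Local connectivity}

We use two classical results of plane topology \cite[Chapter VI, (4.2) and (4.4)]{Wh}. A set has \emph{property S} if, for every $\eta>0$, it is a finite union of connected sets of diameter less than $\eta$.
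\begin{itemize}
\item If a domain in $\RS$ has property S and its boundary is a continuum, then this boundary is locally connected.
\item A continuum in $\RS$ is locally connected if its complementary components have locally connected boundaries and, for every $\eta>0$, only finitely many of them have diameter greater than $\eta$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thmLC}]
After passing to an iterate we may assume (H1). Observe that a lift by $f^n$ of an $N$-short path has diameter at most $Ns_n$.

The components in Lemma \ref{lemConn} therefore satisfy $\diam U\leq2N's_m$. Each value of $m$ occurs for only finitely many $U$, since $U$ meets the compact set $f^{-m}(Q)\subseteq F$. So, for every $\eta>0$, only finitely many Fatou components have diameter greater than $\eta$.

Now fix a Fatou component $U$. Its boundary is a continuum because $J$ is connected, and it remains to check property S. Let $N$ be as in Lemma \ref{lemPaths}. Given $\eta>0$, choose $n$ so large that $f^n(U)$ meets $K$ and $Ns_n<\eta/3$. Lifting the paths of Lemma \ref{lemPaths} by $f^n$, we join each point of $U$ to the compact set $U\cap f^{-n}(K)$ by a path in $U$ of diameter at most $Ns_n$. Cover this compact set by finitely many balls in $U$ of diameter less than $\eta/3$. Each ball, together with the paths that end in it, is a connected set of diameter less than $\eta$. The union of these sets is $U$.
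\end{proof}

\section{Further remarks}

Connectedness cannot be dropped from Proposition \ref{propUnif}. An $\ve$-John domain $U$ contains a ball of radius $\frac\ve2\diam U$, so only finitely many disjoint ones can exceed a given diameter. But McMullen's hyperbolic maps whose Julia set is a Cantor set of circles \cite[\S7]{Mc} have infinitely many Fatou components with diameters bounded below.

The map $R$ fails to be semi-hyperbolic because of a parabolic point. The counterexample in \cite{Mih}, which rests on the mating theorem of Yampolsky and Zakeri \cite{YZ}, has recurrent critical points instead. Theorem \ref{thmMain} does not require such an example, and we have not reproved it. Rivera-Letelier \cite{RL} gives further examples. He also shows that the converse does hold for maps with a completely invariant attracting Fatou component.

\begin{thebibliography}{99}

\bibitem{CJY} L. Carleson, P. W. Jones and J.-C. Yoccoz, \emph{Julia and John}, Bol. Soc. Brasil. Mat. 25 (1994), 1--30.

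\bibitem{GS} J. Graczyk and S. Smirnov, \emph{Collet, Eckmann and H\"older}, Invent. Math. 133 (1998), 69--96.

\bibitem{Hay} W. K. Hayman, \emph{Multivalent Functions}, 2nd ed., Cambridge Univ. Press, 1994.

\bibitem{Ma} R. Ma\~n\'e, \emph{On a theorem of Fatou}, Bol. Soc. Brasil. Mat. 24 (1993), 1--11.

\bibitem{Mc} C. McMullen, \emph{Automorphisms of rational maps}, in: Holomorphic Functions and Moduli I, MSRI Publ. 10, Springer, 1988, 31--60.

\bibitem{Mih} N. Mihalache, \emph{Julia and John revisited}, Fund. Math. 215 (2011), 67--86; arXiv:0803.3889.

\bibitem{Mil} J. Milnor, \emph{Dynamics in One Complex Variable}, 3rd ed., Princeton Univ. Press, 2006.

\bibitem{Nt} D. Ntalampekos, \emph{Semi-hyperbolic rational maps and size of Fatou components}, Ann. Acad. Sci. Fenn. Math. 43 (2018), 425--446.

\bibitem{Prz} F. Przytycki, \emph{Riemann map and holomorphic dynamics}, Invent. Math. 85 (1986), 439--455.

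\bibitem{RL} J. Rivera-Letelier, \emph{The maximal entropy measure detects non-uniform hyperbolicity}, Math. Res. Lett. 17 (2010), 851--866; arXiv:1005.2640.

\bibitem{ST} M. Shishikura and Tan Lei, \emph{An alternative proof of Ma\~n\'e's theorem on non-expanding Julia sets}, in: The Mandelbrot Set, Theme and Variations, London Math. Soc. Lecture Note Ser. 274, Cambridge Univ. Press, 2000, 265--279.

\bibitem{Wh} G. T. Whyburn, \emph{Analytic Topology}, Amer. Math. Soc. Colloq. Publ. 28, 1942.

\bibitem{YZ} M. Yampolsky and S. Zakeri, \emph{Mating Siegel quadratic polynomials}, J. Amer. Math. Soc. 14 (2001), 25--78.

\bibitem{Yin} Y. Yin, \emph{On the Julia set of semi-hyperbolic rational maps}, Chinese J. Contemp. Math. 20 (1999), 469--476.

\end{thebibliography}

\end{document}
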